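\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{mthm}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bg}{\overline{\mathbf{g}}}
\newcommand{\hg}{\widehat{\mathbf{g}}}
\newcommand{\bnab}{\overline{\nabla}}
\newcommand{\hnab}{\widehat{\nabla}}
\newcommand{\bR}{\overline{\mathrm{R}}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Parallel null vectors and spinors with prescribed lapse]{Sharp regularity in the Cauchy problem for parallel null vectors and spinors with prescribed lapse}
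\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50, 53C27; Secondary 35A10, 35H10, 83C05}
\keywords{Lorentzian manifolds, parallel null vectors, parallel spinors, Cauchy problem, lapse function, Gevrey classes}

\begin{abstract}
Baum, Leistner and Lischewski proved that analytic initial data for a parallel null vector field or spinor extend to a Lorentzian metric $-\lambda^2dt^2+\g_t$ with any prescribed analytic lapse function $\lambda$, and asked whether analyticity can be replaced by smoothness. Smooth data are known to extend when the lapse is left free away from $t=0$. We show that the theorem with prescribed lapse holds in the Gevrey class of order $s$ if and only if $s\le 2$. Beyond order two there may be no smooth solution near any point, even for the flat torus. Moreover, for every smooth initial data set, a generic smooth time-independent lapse admits no solution near any point. Finally, for constant lapse we determine the complete initial data whose solution exists for all time.
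\end{abstract}

\maketitle

\section{Background and main results}

A parallel null vector field reduces the holonomy of a Lorentzian manifold without, in general, splitting the metric. Every parallel null spinor provides such a field, its Dirac current. Baum, Leistner and Lischewski \cite{BLL} proposed to construct these geometries from data on a space-like hypersurface. This paper determines how much regularity their construction requires.

Let $\M$ be a connected manifold of dimension $n$ with a fixed real analytic atlas. All objects are at least smooth. \emph{Initial data} $(\g,U)$ consist of a Riemannian metric and a nowhere vanishing vector field on $\M$ that satisfy the constraint
\begin{equation}\label{constraint}
\nabla U+u\W=0,\qquad u=\sqrt{\g(U,U)},
\end{equation}
for a symmetric endomorphism field $\W$. Equivalently, $U^\flat$ is closed. Let $\lambda$ be a positive function on $\rr\times\M$. A \emph{development with lapse $\lambda$} over an open set $O\subset\M$ is a Lorentzian metric
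\begin{equation}\label{metric}
\bg=-\lambda^2dt^2+\g_t,\qquad \g_0=\g,
\end{equation}
on a neighbourhood of $\{0\}\times O$, together with a parallel null vector field $V$ that equals $\frac u\lambda\del_t-U$ at $t=0$. Unless stated otherwise, $O=\M$. For a development, $\W$ is the Weingarten operator of the initial hypersurface, and the other initial conditions listed in \cite[Theorem~1]{BLL} hold automatically, by \cite[Proposition~3.1]{BLL}.

The main theorem of \cite{BLL} states that analytic initial data have a unique analytic development for every analytic lapse. The first question left open there is whether this generalises to the smooth setting. Lischewski \cite{Li}, for spinors, and Leistner and Lischewski \cite{LL}, for vector fields, proved that smooth data always extend to a Lorentzian manifold with the required parallel field. Seipel \cite{Se} gave a simpler proof, following a remark of Chru\'sciel, and solutions of the spinorial constraints are constructed and parametrised in \cite{AKM,AGK}. These results settle the smooth problem up to diffeomorphism. However, in \cite[Theorem~1]{LL} the lapse is prescribed only at $t=0$, and in \cite{Li} the function $\lambda$ enters through a background metric. To our knowledge the full statement of \cite{BLL} has been available only in the analytic case. This leaves two questions:
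\begin{enumerate}[(A)]
\item In which regularity classes can the lapse be prescribed?
\item If it cannot always be prescribed in the smooth class, is failure exceptional or typical?
\end{enumerate}

Recall that $f$ is of \emph{Gevrey class $G^s$}, $s\ge1$, if on each compact subset of a chart $|\del^\alpha f|\le C^{|\alpha|+1}|\alpha|!^s$ for some $C$ and all $\alpha$. Thus $G^1$ is the analytic class, whereas for $s>1$ there are cut-off functions in $G^s$. We put $G^\infty=C^\infty$. The answer to (A) is that the results of \cite{BLL} hold in $G^s$ exactly for $s\le2$. The positive part is proved in Section~\ref{sec-gevrey}.

\begin{mthm}\label{thm1}
Let $1\le s\le 2$. Initial data of class $G^s$ have a development of class $G^s$ for every positive lapse $\lambda\in G^s(\rr\times\M)$. Any development of class $G^2$ with the same data and lapse coincides with it near $\{0\}\times\M$.
\end{mthm}

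As in \cite{BLL}, an \emph{imaginary $\W$-Killing spinor} is a non-zero spinor field $\varphi$ with
\begin{equation}\label{killing}
\nabla_X\varphi=\tfrac i2\W(X)\cdot\varphi,\qquad U_\varphi\cdot\varphi=i\|\varphi\|^2\varphi,
\end{equation}
where $\W$ is symmetric and $\g(U_\varphi,X)=-i(X\cdot\varphi,\varphi)$.

\begin{mthm}\label{thm2}
Let $1\le s\le2$, and let $\varphi$ be an imaginary $\W$-Killing spinor on a Riemannian spin manifold $(\M,\g)$, with $\g$ and $\W$ of class $G^s$. Then $(\g,U_\varphi)$ are initial data of class $G^s$. For every positive $\lambda\in G^s(\rr\times\M)$, their development carries near $\{0\}\times\M$ a parallel null spinor that extends $\varphi$ and has Dirac current $V$.
\end{mthm}

In Section~\ref{sec-sharp} we show that neither the hypothesis on the lapse nor that on the data in Theorem~\ref{thm1} can be relaxed, even if one asks only for a smooth local solution.

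\begin{mthm}\label{thm3}
\begin{enumerate}[(a)]
\item On the torus $(\rr/2\pi\mathbb Z)^n$ with coordinates $(z,y^1,\dots,y^{n-1})$ let $\g=dz^2+|dy|^2$ and $U=\del_z$. For small $\eps>0$ the lapse
\begin{equation}\label{lacunary}
\lambda=1+\eps\sum_{k=1}^\infty \exp\big(-2^{k/2}/k\big)\cos(2^kz)
\end{equation}
is of class $G^s$ for all $s>2$, and there is no smooth development with this lapse over any non-empty open set.
\item Let $2<s\le\infty$, let $(\g,U)$ be any initial data of class $G^s$, and let $\lambda\in G^s(\M)$ be positive with $d\lambda_p\ne0$. Then the data can be modified in an arbitrarily small neighbourhood of $p$, within the class $G^s$, so that there is no smooth development with lapse $\lambda$ over any neighbourhood of $p$.
\end{enumerate}
\end{mthm}

For $n\ge 2$ the data in (a) come from a constant unit spinor with $\del_z\cdot\varphi=i\varphi$, so Theorem~\ref{thm2} is sharp as well. The next result, proved in Section~\ref{sec-generic}, answers (B) without any assumption on the data.

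\begin{mthm}\label{thm4}
Let $(\g,U)$ be any smooth initial data. The time-independent lapse functions for which there is a smooth development over some non-empty open set form a meagre subset of the Baire space $C^\infty(\M,\rr_+)$, with the topology of locally uniform convergence of all derivatives.
\end{mthm}

For constant lapse no regularity beyond smoothness is needed. By Theorem~\ref{thm3}(b), this property singles out the constants among the time-independent lapse functions. For this case, and complete $\g$, Section~\ref{sec-constant} answers the questions in \cite{BLL} on long-time existence and global hyperbolicity.

The exponent two has appeared before in general relativity. Abrahams, Anderson, Choquet-Bruhat and York \cite{AACY} obtained a formulation of the Einstein equations with arbitrary lapse and shift that is well posed in a Gevrey class of index two. Khokhlov and Novikov \cite{KN} studied linearised coordinate perturbations for fixed lapse and zero shift in the short-wavelength limit. They found growth rates proportional to the square root of the frequency, and hence ill-posedness, unless the lapse is spatially constant. Such an instability does not by itself exclude solutions of the nonlinear problem, as Theorems~\ref{thm3} and~\ref{thm4} do. Our proofs start from the Killing development, as in \cite{Se,AGK}. For existence we use the Banach algebra method of Wagschal \cite{Wa}. For non-existence we use that a time-independent lapse forces $t$ to solve the Lorentzian version of Aronsson's infinity-Laplace equation \cite{Ar}, and that this equation has a smoothing effect along the initial hypersurface.

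Two questions are not answered here:
\begin{itemize}
\item Is the development in Theorem~\ref{thm1} unique among all smooth developments?
\item Does Theorem~\ref{thm3}(b) extend to every time-dependent lapse that is not spatially constant at $t=0$?
\end{itemize}

\section{Evolution equations for a prescribed lapse}\label{sec-evol}

The \emph{Killing development} of $(\g,U)$ is $\hM=\rr\times\M$, with first coordinate $v$ and metric
\[
\hg=\g-U^\flat\otimes dv-dv\otimes U^\flat .
\]
We identify $\M$ with $\{v=0\}$. The field $\nu=u^{-1}(\del_v+U)$ is orthogonal to the level sets of $v$ and satisfies $\hg(\nu,\nu)=-1$, so $\hg$ is Lorentzian. The null field $\del_v=u\nu-U$ is Killing and its dual $-U^\flat$ is closed. Hence it is parallel.

A \emph{normal flow with speed $\lambda$} is a map $F$ from a neighbourhood of $\{0\}\times O$ to $\hM$ such that, with $T=\lambda^{-1}\del_tF$ and in local coordinates $x^i$ on $\M$,
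\begin{gather}
F(0,x)=(0,x),\qquad T(0,x)=\nu(0,x),\label{ic}\\
\hg(T,T)=-1,\qquad \hg(T,\del_iF)=0.\label{flow}
\end{gather}

\begin{Lemma}\label{lem-flow}
The map $F\mapsto(F^*\hg,F^*\del_v)$ is a bijection from germs of normal flows with speed $\lambda$ to germs of developments with lapse $\lambda$. For data of class $G^s$, the flow is of class $G^s$ if and only if the development is.
\end{Lemma}

Here and below we use that $G^s$ is stable under derivatives, products and compositions, and that the inverse function theorem and the theorem on flows of vector fields hold in $G^s$, see \cite{Km1,Km2}.

\begin{proof}
By \eqref{ic}, $F$ is a diffeomorphism near $\{0\}\times O$ and $F^*\del_v=\frac u\lambda\del_t-U$ at $t=0$. By \eqref{flow}, $F^*\hg$ has the form \eqref{metric}. Conversely, given a development, let $\Psi(v,x)$ be the image of $(0,x)$ under the flow of $V$ at time $v$. Since $V$ is Killing, $\Psi^*\bg$ does not depend on $v$. It equals $\hg$ at $v=0$, because $\bg(V,V)=0$ and $\bg(V,X)=-\g(U,X)$ for $X\in T\M$. Thus $F=\Psi^{-1}$ is a normal flow. The two constructions are mutually inverse and preserve $G^s$.
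\end{proof}

\begin{Lemma}\label{lem-second}
For a map with initial values \eqref{ic}, the conditions \eqref{flow} are equivalent near $t=0$ to
\begin{equation}\label{accel}
\hg(\hnab_tT,T)=0,\qquad \hg(\hnab_tT,\del_iF)=\del_i\lambda .
\end{equation}
In coordinates, \eqref{accel} is a system
\begin{equation}\label{system}
\del_t^2F=\Phi(t,x,F,\del_tF,\del_xF),
\end{equation}
in which $\Phi$ is of class $G^s$ if $\g$, $U$ and $\lambda$ are.
\end{Lemma}

\begin{proof}
The conditions \eqref{flow} hold at $t=0$. The first equation in \eqref{accel} says that $\hg(T,T)$ remains $-1$. In that case $\hnab_t\del_iF=\hnab_i(\lambda T)$ gives
\[
\del_t\,\hg(T,\del_iF)=\hg(\hnab_tT,\del_iF)-\del_i\lambda,
\]
which proves the equivalence. Near $t=0$ the vectors $T,\del_1F,\dots,\del_nF$ form a basis, so \eqref{accel} can be solved for $\hnab_tT$, and hence for $\del_t^2F$. The result is rational in $\del_tF$, $\del_xF$, the $1$-jet of $\lambda$ at $(t,x)$ and the $1$-jet of $\hg$ at $F$.
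\end{proof}

Unlike the evolution system in \cite{BLL}, which is of second order in both $t$ and $x$, the system \eqref{system} is only of first order in $x$. This accounts for the range $s\le2$.

For the negative results we describe a development by its time function $\tau=t\circ F^{-1}$ on $\hM$. To any function $\tau$ on an open subset of $\hM$ we attach
\[
Z=\grad\tau,\qquad A=\hnab_ZZ=\tfrac12\grad\hg(Z,Z),\qquad L=Z^2+A,
\]
where vector fields act as differential operators. The linearisation of $\tau\mapsto\Hess\tau(Z,Z)$ is
\begin{equation}\label{lin}
w\longmapsto \Hess w(Z,Z)+2\Hess\tau(Z,\grad w)=(Z^2w-Aw)+2Aw=Lw .
\end{equation}

\begin{Lemma}\label{lem-tau}
If $\lambda$ does not depend on $t$, the time function of a development satisfies
\begin{equation}\label{infty}
\Hess\tau(Z,Z)=0,
\end{equation}
with $\tau=0$ and $\nu(\tau)=1/\lambda$ along $\M$. Under $F$, the fields $Z$ and $A$ correspond to $-\lambda^{-2}\del_t$ and $\lambda^{-3}\grad^t\lambda$, where $\grad^t$ is the gradient of $\g_t$.
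\end{Lemma}

\begin{proof}
For the metric \eqref{metric} we have $Z=-\lambda^{-2}\del_t$ and $\bg(Z,Z)=-\lambda^{-2}$. This gives $A$, and then $\Hess\tau(Z,Z)=\bg(A,Z)=0$. The initial values follow from \eqref{ic}.
\end{proof}

Finally, we recall from \cite[Section~2]{BLL} the evolution of $\g_t$ and of its Weingarten operator $\W_t$. With $\mathcal R=\bR(\cdot,T)T$ and $T=\lambda^{-1}\del_t$, the formula for the second fundamental form and the Mainardi equation read
\begin{equation}\label{riccati}
\dot\g_t=-2\lambda\,\g_t(\W_t\cdot,\cdot),\qquad
\dot\W_t=\lambda(\W_t^2+\mathcal R)-\nabla^t\grad^t\lambda .
\end{equation}

\section{Solving the evolution equations for Gevrey data}\label{sec-gevrey}

The following proposition belongs to the theory of the nonlinear Goursat problem, see \cite{Wa}. We include a proof, because we need both the endpoint $s=2$ and Gevrey regularity in $t$.

\begin{Proposition}\label{prop-gevrey}
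Let $1\le s\le2$ and let $\Phi$ be an $\rr^m$-valued map of class $G^s$ near the origin. Then the problem
\[
\del_t^2y=\Phi(t,x,y,\del_ty,\del_xy),\qquad y(0,x)=\del_ty(0,x)=0,
\]
has exactly one germ of a $G^s$ solution at the origin of $\rr\times\rr^n$.
\end{Proposition}

\begin{proof}
Let $I$ denote integration in $t$ from $0$, and put $Jh=(I^2h,Ih,\del_xI^2h)$. For $h=\del_t^2y$ the problem becomes
\[
h=\mathcal Th:=\Phi(t,x,Jh).
\]
Choose $\delta,C_0,K>0$ and a ball $\Omega$ around $0\in\rr^n$ such that each component $\Psi$ of $\Phi$ and of its first derivatives satisfies $|\del^\beta\Psi(t,x,z)|\le C_0K^{|\beta|}|\beta|!^s$ for $|t|\le\delta$, $x\in\Omega$ and $\sum|z_j|\le\delta$. For $\rho>0$ and $\mu\ge1/\delta$ consider the Banach space of functions on $[-1/\mu,1/\mu]\times\Omega$ with continuous $x$-derivatives of all orders and finite norm
\[
\|f\|=\sum_\alpha c_\alpha N_\alpha(f),\qquad
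c_\alpha=\frac{\rho^{|\alpha|}}{\alpha!\,|\alpha|!^{s-1}},\qquad
N_\alpha(f)=\sup e^{-\mu|\alpha||t|}\,|\del_x^\alpha f|.
\]
The norm of a tuple is the sum of the norms of its entries. The Leibniz rule gives $\|ff'\|\le\|f\|\,\|f'\|$.

\emph{Step 1: The operator $J$.} Integration of the exponential weight yields
\[
N_\alpha(If)\le \frac{N_\alpha(f)}{\mu\max(1,|\alpha|)}.
\]
For $\beta=\alpha+e_i$ we have $N_\alpha(\del_if)\le eN_\beta(f)$ and $c_\alpha\le\rho^{-1}|\beta|^sc_\beta$. Hence
\[
\|\del_iI^2f\|\le\frac e{\rho\mu^2}\sum_{\beta\ne0}|\beta|^{s-2}c_\beta N_\beta(f)\le\frac e{\rho\mu^2}\|f\|,
\]
because $s\le2$. Therefore $\|Jh\|\le\kappa\|h\|$ with $\kappa=\mu^{-2}+\mu^{-1}+ne/(\rho\mu^2)$.

\emph{Step 2: Compositions.} We claim that, for each of the functions $\Psi$ above,
\begin{equation}\label{comp}
\|\Psi(t,x,z)\|\le2C_0\qquad\text{if }\ \|z\|\le\delta\ \text{ and }\ K(n\rho+\|z\|)\le\tfrac12 .
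\end{equation}
Put $f=(x,z)$. For $\alpha\neq0$ the chain rule reads
\[
\frac{\del_x^\alpha(\Psi(t,f))}{\alpha!}=\sum_{k\ge1}\frac1{k!}\sum_{j_1,\dots,j_k}(\del_{j_1}\cdots\del_{j_k}\Psi)(t,f)
\sum_{\substack{\alpha_1+\dots+\alpha_k=\alpha\\ \alpha_i\ne0}}\ \prod_{i=1}^k\frac{\del_x^{\alpha_i}f_{j_i}}{\alpha_i!}.
\]
A multinomial coefficient with $k$ positive entries is at least $k!$, that is, $k!\prod|\alpha_i|!\le|\alpha|!$. Consequently
\[
\|\Psi(t,f)\|\le C_0\sum_{k\ge0}\Big(K\sum_j\sum_{\alpha\ne0}c_\alpha N_\alpha(f_j)\Big)^k\le C_0\sum_{k\ge0}K^k(n\rho+\|z\|)^k,
\]
which proves \eqref{comp}.

\emph{Step 3: Contraction.} Fix any $\rho\le1/(4nK)$ and $R\ge2mC_0$. Take $\mu$ so large that $\kappa R\le\min(\delta,1/(4K),1/2)$. By \eqref{comp}, $\mathcal T$ preserves the closed ball of radius $R$. The integral form of the mean value theorem and \eqref{comp} give
\[
\|\mathcal Th-\mathcal Th'\|\le2mC_0\kappa\|h-h'\|\le\tfrac12\|h-h'\|
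\]
on this ball. So it contains exactly one fixed point, $h=\lim\mathcal T^k0$. Given two $G^s$ solutions, we can choose $\Omega$ and $\rho$ so small, and $R$ so large, that their second $t$-derivatives lie in the ball for all large $\mu$. This proves uniqueness.

\emph{Step 4: Regularity in $t$.} Introduce an additional space variable $\sigma$ near $0$ and apply Step~3 to
\[
\widetilde{\mathcal T}\tilde h=\Phi\big(\sigma t,x,\sigma^2I^2\tilde h,\sigma I\tilde h,\sigma^2\del_xI^2\tilde h\big).
\]
By induction, $(\widetilde{\mathcal T}^k0)(t,x,\sigma)=(\mathcal T^k0)(\sigma t,x)$ on a fixed neighbourhood of the origin. Hence the fixed points satisfy $h(t,x)=\tilde h(t_0,x,t/t_0)$ for a small $t_0>0$ and $(t,x)$ near $0$. Since $\tilde h$ has finite norm, $\tilde h(t_0,\cdot,\cdot)$ is of class $G^s$. So $h$ and $y=I^2h$ are of class $G^s$ jointly in $(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
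In a chart, write $F=(0,x)+t\lambda(0,x)\nu(0,x)+y$. Then \eqref{ic} and \eqref{system} become a problem of the kind in Proposition~\ref{prop-gevrey}. By Lemma~\ref{lem-second}, there is a unique germ of a $G^s$ normal flow at each point of $\{0\}\times\M$. These germs form a section of the sheaf of normal flows over a closed subset of the paracompact space $\rr\times\M$, so they come from one normal flow on a neighbourhood. Lemma~\ref{lem-flow} turns it into a development. Uniqueness follows from the same lemmas and the case $s=2$ of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \cite[Lemma~5.1]{BLL}, $U=U_\varphi$ and $u=\|\varphi\|^2$ satisfy $\nabla U=-u\W$ and $du=-\g(\W\cdot,U)$. Integrating this linear system along rays in a chart shows that $U$ is of class $G^s$. So Theorem~\ref{thm1} applies.

Under the identification of spinor bundles in \cite[Section~5]{BLL}, $\varphi$ is a spinor $\phi$ of $\bg$ along $\M$ with Dirac current $V|_\M$, and the first equation in \eqref{killing} says that $\bnab_X\phi=0$ for $X\in T\M$. Extend $\phi$ by parallel transport along the integral curves of $V$, and extend vector fields $X$ on $\M$ by the flow of $V$. Since $V$ is parallel, pair symmetry gives $\bR(V,X)=0$. Hence $\bnab_V\bnab_X\phi=\bnab_X\bnab_V\phi=0$, and $\bnab_X\phi$ vanishes near $\M$. Thus $\phi$ is parallel. Its Dirac current is parallel and agrees with $V$ on $\M$, so it equals $V$.
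\end{proof}

\section{Data beyond Gevrey order two}\label{sec-sharp}

We now exhibit a family of data for which Gevrey order two is necessary as well as sufficient. The data depend on one variable. As no uniqueness theorem for smooth developments is at our disposal, we have to prove that a smooth development inherits this symmetry. For this we use the following form of unique continuation for parabolic equations, cf.~\cite{Mi}.

\begin{Lemma}\label{lem-uc}
Let $0<\delta\le\frac14$, and let $\psi(\xi,r)$ be a smooth vector-valued function on $\{r^2\le\xi\le2\delta\}$ with
\begin{equation}\label{parineq}
|\psi_{\xi\xi}\pm\psi_r|\le C(|\psi|+|\psi_\xi|)
\end{equation}
for one of the signs. If $\psi$ and $d\psi$ vanish on $\{\xi=r^2\}$, then $\psi=0$ for $\xi<\delta$.
\end{Lemma}

\begin{proof}
Let $\chi(\xi)$ be a cut-off function equal to $1$ for $\xi\le\delta$ and to $0$ for $\xi\geq\frac32\delta$. Extended by zero, $f=\chi\psi$ is a compactly supported element of $H^2(\rr^2)$. Put $\omega=\frac12(1-\xi)^2$ and $z=e^{k\omega}f$ with $k\ge2$. Then $e^{k\omega}(f_{\xi\xi}\pm f_r)=S_1+S_2$, where
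\[
S_1=z_{\xi\xi}+k^2\omega'^2z,\qquad S_2=\pm z_r-2k\omega'z_\xi-kz .
\]
Integration by parts gives $(S_1,S_2)=2k\|z_\xi\|^2+2k^3\|\omega'z\|^2$ in $L^2$. Since $e^{k\omega}f_\xi=z_\xi-k\omega'z$ and $|\omega'|\ge\frac12$ on the support, we obtain
\[
k\big(\|e^{k\omega}f\|^2+\|e^{k\omega}f_\xi\|^2\big)\le2(S_1,S_2)\le\|e^{k\omega}(f_{\xi\xi}\pm f_r)\|^2 .
\]
By \eqref{parineq}, the right-hand side is at most $C'(\|e^{k\omega}f\|^2+\|e^{k\omega}f_\xi\|^2+e^{2k\omega(\delta)})$, the last term coming from the derivatives of $\chi$. Hence $\|e^{k(\omega-\omega(\delta))}f\|$ remains bounded as $k\to\infty$, and $f=0$ for $\xi<\delta$.
\end{proof}

\begin{Proposition}\label{prop-model}
Suppose that in smooth coordinates $(x,y^1,\dots,y^{n-1})$ around $p$
\[
\g=a(x)^2dx^2+|dy|^2,\qquad U=\pm\frac{u(x)}{a(x)}\,\del_x,\qquad\lambda=e^x,
\]
with smooth positive functions $a$ and $u$. There is a smooth development over a neighbourhood of $p$ if and only if $a$ and $u$ are of class $G^2$ near $x(p)$.
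\end{Proposition}

\begin{proof}
Sufficiency is Theorem~\ref{thm1}, applied in the chart. Suppose conversely that there is a smooth development, with time function $\tau$.

\emph{Step 1: $\tau$ does not depend on $y$.} Locally, $\hM$ is the product of a Lorentzian surface $\Pi$, with coordinates $(v,x)$, and Euclidean $\rr^{n-1}$. Let $\del_b=\del/\del y^b$, and let $\psi$ be the vector with components $\psi_b=\del_b\tau$. The fields $\del_b$ are Killing, so \eqref{lin} and \eqref{infty} give $L\psi=0$. The Cauchy data of $\tau$ in Lemma~\ref{lem-tau} do not depend on $y$, so $\psi$ and $d\psi$ vanish along $\M$. We have
\[
Z=P+\sum_b\psi_b\,\del_b,\qquad A=B+\sum_b(Z\psi_b)\,\del_b,
\]
with $P$ and $B$ tangent to $\Pi$. Therefore
\[
0=L\psi=P^2\psi+B\psi+\sum_b\Big(\psi_b\,(\del_bP\psi+Z\del_b\psi)+2(Z\psi_b)\,\del_b\psi\Big).
\]
The derivatives of $\psi$ are locally bounded and $Z\psi=P\psi+O(|\psi|)$. Hence, near $p$,
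\begin{equation}\label{PB}
|P^2\psi+B\psi|\le C(|\psi|+|P\psi|).
\end{equation}
By Lemma~\ref{lem-tau}, along $\M$ the field $P=Z$ is transversal to $\M$, while $B=A$ is tangent to $\M$ and non-zero. The flow of $P$ provides coordinates $(\sigma,r,y)$ with $P=\del_\sigma$, $\M=\{\sigma=0\}$ and $r=x-x(p)$ on $\M$. In these coordinates $B=c\,\del_r+c'\del_\sigma$ with $c\ne0$ near $p$. Replace $\sigma$ by
\[
\xi=r^2+\int_0^\sigma|c|^{1/2}\,d\sigma .
\]
Then $P=|c|^{1/2}\del_\xi$, and $\del_r$ changes by a multiple of $\del_\xi$. So \eqref{PB} takes the form \eqref{parineq}, and $\M=\{\xi=r^2\}$. Lemma~\ref{lem-uc} applies for every $y$ near $y(p)$, with the same $\delta$. It shows that $\psi=0$ near $p$ on the side $\sigma\ge0$. Replacing $\sigma$ by $-\sigma$ treats the other side.

\emph{Step 2: Reduction to the heat equation.} The curves $t\mapsto F(t,x,y)$ are the integral curves of $Z/\hg(Z,Z)$. By Step~1 this is a vector field on $\Pi$. Hence
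\[
\bg=-\lambda^2dt^2+\ell(t,x)^2dx^2+|dy|^2,\qquad\ell(0,x)=a(x),
\]
and $V$ is a parallel null field on the two-dimensional factor. So $-V^\flat$ is one of the forms
\[
e^{\beta}(\lambda\,dt+\ell\,dx),\qquad e^{-\beta}(\lambda\,dt-\ell\,dx),
\]
for a function $\beta(t,x)$ with $\beta(0,x)=\pm\log u(x)$. Their symmetric product is minus the metric of the factor, so both forms are parallel, and in particular closed. Since $\lambda_x=\lambda$, this means
\[
\ell\beta_t=\lambda,\qquad\ell_t=\lambda\beta_x .
\]
In particular $\beta_t>0$. We make a hodograph transformation, a classical device for the planar infinity-Laplace equation, and write $t=H(\beta,x)$. Then $H_\beta=\ell/\lambda$ and $\beta_x=-H_x\beta_t$. Differentiating the first relation in $t$ gives $H_{\beta\beta}\beta_t=\ell_t/\lambda=\beta_x$. Thus
\[
H_x+H_{\beta\beta}=0 .
\]
Smooth solutions of the heat equation on an open set are of class $G^2$, see \cite[Section~11.4]{Ho2}. By the inverse function theorem $\beta$ is of class $G^2$, and so is $\ell=\lambda/\beta_t$. Restriction to $t=0$ completes the proof.
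\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) The coefficient of $\cos(Nz)$ in \eqref{lacunary}, for $N=2^k$, is $\eps\exp(-\sqrt N/\log_2N)$. This is $O(\exp(-N^{1/s}))$ for every $s>2$, but it is not $O(\exp(-c\sqrt N))$ for any $c>0$. So $\lambda$ is of class $G^s$ on the circle for every $s>2$, but not of class $G^2$. Nor is it of class $G^2$ on any interval. Otherwise a tail of the series, with period shorter than that interval, would be of class $G^2$ everywhere, and so would $\lambda$.

In particular, each non-empty open set contains a point with $\lambda'\ne0$. Near such a point, $x=\log\lambda(z)$ is a coordinate, and Proposition~\ref{prop-model} applies with $a=|dz/dx|$ and $u=1$. If a development existed there, $z(x)$ and its inverse $\log\lambda(z)$ would be of class $G^2$, a contradiction.

(b) Complete $x=\log\lambda$ to $G^s$ coordinates $(x,y)$, and let $d$ be the coordinate distance from $p$. Write $U^\flat=df$ near $p$, with $f(p)=0$. Choose the sign in $f_1=\pm(x-x(p))$ and a constant vector field $Y$ such that $Yf$ and $Yf_1$ are positive at $p$. Let $\chi_0\colon\rr\to[0,1]$ be of class $G^2$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The function $\chi=\chi_0(\eta\log d)$ equals $1$ near $p$, is supported in $\{d\le e^{-1/\eta}\}$ and satisfies $d\,|Y\chi|=O(\eta)$. Since $f_1-f=O(d)$, the function $\tilde f=f+\chi(f_1-f)$ has
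\[
Y\tilde f=(1-\chi)Yf+\chi Yf_1+O(\eta)>0
\]
on the support of $\chi$, for small $\eta>0$. Let $a$ be the function of one variable in \eqref{lacunary}, and set
\[
\tilde\g=(1-\chi)\g+\chi\big(a(x)^2dx^2+|dy|^2\big),\qquad\tilde U=\grad^{\tilde\g}\tilde f .
\]
These are initial data of class $G^s$ that agree with $(\g,U)$ outside the support of $\chi$. Near $p$ they are as in Proposition~\ref{prop-model}, with $u=1/a$, and $a$ is not of class $G^2$ near $x(p)$.
\end{proof}

\section{Non-existence for a generic smooth lapse}\label{sec-generic}

Let $(\g,U)$ be arbitrary smooth initial data and fix $p\in\M$. We will see that for a generic $\lambda\in C^\infty(\M,\rr_+)$ the operator $L$ satisfies H\"ormander's bracket condition \cite{Ho1} at $p$. Finitely many derivatives of $\tau$ then control all others, and this restricts the Taylor series of $\lambda$. By a \emph{bracket} of $Z$ and $A$ we mean a field $[X_1,[X_2,\dots,X_k]\dots]$ with $k\ge1$ and $X_i\in\{Z,A\}$.

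\begin{Lemma}\label{lem-brackets}
There is an open dense set $\mathcal H_p\subset C^\infty(\M,\rr_+)$ such that, for every development near $p$ with lapse in $\mathcal H_p$, the brackets of $Z$ and $A$ span $T_p\hM$.
\end{Lemma}

\begin{proof}
The span of the brackets at a point is the evaluation of the generated Lie algebra. It does not change if the two fields are multiplied by nowhere vanishing functions. By Lemma~\ref{lem-tau} we may therefore work with $\del_t$ and $X=\grad^t\lambda$. By \eqref{riccati}, $[\del_t,X]=2\lambda\W_tX$, and at $t=0$
\[
Y_0:=[\del_t,[\del_t,X]]=-2\lambda\nabla_XX+\lambda^2(6\W^2+2\mathcal R)X .
\]
Here $\mathcal R=\widehat{\mathrm R}(\cdot,\nu)\nu$ is determined by $\hg$ and does not depend on $\lambda$. As $X$ and $Y_0$ are tangent to the level sets of $t$, the fields $Y_{j+1}=[X,Y_j]$ can be computed on $\M$. By induction,
\[
Y_j^\flat=-2\lambda\,(\nabla^{j+2}\lambda)(X,\dots,X,\cdot)+\text{a polynomial in the $(j+1)$-jet of }\lambda .
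\]
If $X_p\ne0$, the map $S\mapsto S(X_p,\dots,X_p,\cdot)$ from symmetric $(j+2)$-tensors to covectors is onto. So we can prescribe $Y_0,\dots,Y_{n-1}$ at $p$ by choosing the derivatives of $\lambda$ of orders $2,\dots,n+1$ one after another. Hence $\det(Y_0,\dots,Y_{n-1})_p$ is a non-zero polynomial in the $(n+1)$-jet of $\lambda$ at $p$. Let $\mathcal H_p$ be the set on which it does not vanish.
\end{proof}

Fix a chart of $\hM$ centred at $p$, and let $B_r$ be the coordinate ball of small radius $r\le1$. Let $\mathcal S_r\subset C^\infty(\overline B_r)$ be the set of solutions of \eqref{infty} for which some $n+1$ brackets of $Z$ and $A$ form a frame on $\overline B_r$. We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma(\rr^{n+1})$, and $\|\cdot\|=\|\cdot\|_0$. The next lemma is H\"ormander's subelliptic estimate. We go through Kohn's proof \cite{Ko} to verify that the constant is locally uniform.

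\begin{Lemma}\label{lem-sub}
For each $\tau_0\in\mathcal S_r$ there are $\eps,C>0$ and a neighbourhood $\mathcal N$ of $\tau_0$ in $\mathcal S_r$ such that
\[
\|w\|_\eps\le C(\|Lw\|+\|w\|)\qquad\text{for all }\tau\in\mathcal N,\ w\in C^\infty_c(B_{r/2}).
\]
\end{Lemma}

\begin{proof}
Fix brackets that form a frame for $\tau_0$. The exponent $\eps$ will depend only on their lengths. Since $\mathcal S_r$ is metrisable, it suffices to find a common constant for a tail of each sequence converging to $\tau_0$. Multiply $Z$ and $A$ by a fixed function in $C_c^\infty(B_r)$ that equals $1$ near $\overline B_{r/2}$. Along the sequence, all operators below have symbols in bounded subsets of the standard symbol classes, so all constants are uniform.

Put $Q=\|Lw\|+\|w\|$ and $\Lambda=(1-\Delta)^{1/2}$. A real vector field $X$ has adjoint $-X$ up to a function. Thus, for real Schwartz functions $f$,
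\begin{equation}\label{energy}
\|Zf\|^2\le C\big(|(Lf,f)|+\|f\|^2\big).
\end{equation}
In particular $\|Zw\|\le CQ$, and $A=L-Z^2$ gives
\begin{equation}\label{dual}
|(Xw,f)|\le CQ\,(\|f\|+\|Zf\|)\qquad\text{for }X\in\{Z,A\}.
\end{equation}
Call a vector field $Y$ \emph{$\sigma$-good} if $\|Yw\|_{\sigma-1}\le CQ$ for all $w$. Then $Z$ is $1$-good. Taking $f=\Lambda^{-1}Aw$ in \eqref{dual} shows that $A$ is $\frac12$-good.

Let $Y$ be $4\sigma$-good with $0<\sigma\le\frac14$, and let $X\in\{Z,A\}$. The operator $K=\Lambda^{2\sigma-2}[X,Y]$ has order $2\sigma-1$. With $R=(K-K^*)Y$, taking adjoints and commuting gives
\begin{align*}
\|[X,Y]w\|^2_{\sigma-1}&=(XYw,Kw)-(YXw,Kw)\\
&=(Xw,Rw)+O\big((\|Xw\|_{2\sigma-1}+\|Yw\|_{2\sigma-1})\|w\|\big).
\end{align*}
The error term is $O(Q^2)$. The operator $R$ has order $2\sigma$, and $\|Rw\|_{2\sigma}\le C\|Yw\|_{4\sigma-1}\le CQ$. Moreover $LR=RL+R_1Z+R_2$ with $R_1,R_2$ of order $2\sigma$, so $\|LRw\|_{-2\sigma}\le CQ$. Now \eqref{energy} gives $\|ZRw\|\le CQ$, and \eqref{dual} gives $|(Xw,Rw)|\le CQ^2$. Hence $[X,Y]$ is $\sigma$-good.

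By induction the chosen brackets are $\eps$-good for some $\eps>0$. Along a tail of the sequence, the coordinate fields are combinations of them near $\overline B_{r/2}$, with coefficients bounded in $C^\infty$. So the coordinate fields are $\eps$-good, which is the assertion.
\end{proof}

\begin{Proposition}\label{prop-apriori}
Each $\tau_0\in\mathcal S_r$ has a neighbourhood $\mathcal N$ in $\mathcal S_r$ that is bounded in $H^m(B_{r/4})$ for every $m$.
\end{Proposition}

\begin{proof}
Take $\mathcal N$ as in Lemma~\ref{lem-sub} and bounded in $C^3(\overline B_r)$. Fix $m\ge4$. Constants may depend on $m$ and $\mathcal N$, but not on $\tau\in\mathcal N$. For $r/4\le\varrho\le r/2$ put
\[
E(\varrho)=1+\|\tau\|_{H^m(B_\varrho)},\qquad w=(\del^\alpha\tau)_{|\alpha|=m}.
\]
In coordinates \eqref{infty} reads $Z^aZ^b(\del_a\del_b\tau-\Gamma^c_{ab}\del_c\tau)=0$, where $Z^a=\hg^{ab}\del_b\tau$. This is cubic in $\tau$. Apply $\del^\alpha$ with $|\alpha|=m$. The terms in which all $m$ derivatives fall on the same copy of $\tau$ add up to $L\del^\alpha\tau$, by \eqref{lin}. The only other terms with a derivative of $\tau$ of order greater than $m$ are
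\[
2\alpha_j(\del_jZ^a)\,Z(\del_a\del^{\alpha-e_j}\tau).
\]
Hence
\begin{equation}\label{diffeq}
Lw=c\,Zw+f,
\end{equation}
where $c$ is a uniformly bounded matrix, and $f$ is a combination, with fixed smooth coefficients, of products $\del^{k_1}\tau\,\del^{k_2}\tau\,\del^{k_3}\tau$ with $1\le k_i\le m$ and $\sum k_i\le m+4$. Factors with $k_i\le3$ are bounded. The sum of $k_i-3$ over the remaining factors is at most $m-3$. The Gagliardo--Nirenberg inequalities for $\del^3\tau\in L^\infty\cap H^{m-3}$ therefore give $\|f\|_{L^2(B_\varrho)}\le CE(\varrho)$.

Let $\varrho<\varrho'\le r/2$ and $\eta=\varrho'-\varrho$. Choose $\chi\in C_c^\infty(B_{\varrho'})$ equal to $1$ on $B_\varrho$, with $|\del^\beta\chi|\le C_\beta\eta^{-|\beta|}$. Pairing \eqref{diffeq} with $\chi^2w$ and integrating by parts yields $\|\chi Zw\|\le C\eta^{-1}E(\varrho')$. Since
\[
L(\chi^2w)=\chi^2Lw+4(Z\chi)\chi Zw+(L\chi^2)w,
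\]
Lemma~\ref{lem-sub} gives $\|\chi^2w\|_\eps\le C\eta^{-2}E(\varrho')$. Also $\|\chi^2w\|_{-m}\le C\eta^{-m}$, because $\tau$ is bounded. We interpolate between these two bounds and use $E(\varrho)\le C(1+\|w\|_{L^2(B_\varrho)})$ to obtain
\[
E(\varrho)\le C\eta^{-m}E(\varrho')^\theta,\qquad\theta=\frac m{m+\eps}<1 .
\]
For $\varrho_j=r/2-2^{-j}r/4$ this says that $\log E(\varrho_j)\le C(1+j)+\theta\log E(\varrho_{j+1})$. As $E(r/2)$ is finite for each $\tau$, iteration gives $\log E(r/4)\le C\sum_{j\ge0}(1+j)\theta^j$. This bound does not depend on $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Each $\mathcal S_{1/k}$ is separable and metrisable, so it is covered by countably many of the neighbourhoods in Proposition~\ref{prop-apriori}. Suppose that $\lambda\in\mathcal H_p$ has a development near $p$. By Lemmas~\ref{lem-tau} and~\ref{lem-brackets}, its time function restricts to an element of $\mathcal S_{1/k}$ for large $k$, and $1/\lambda=\nu(\tau)$ on $\M$. By the Sobolev embedding theorem, $\lambda$ lies in one of countably many sets of the form
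\[
\big\{\lambda\in C^\infty(\M,\rr_+):\ |\del^\alpha(1/\lambda)(p)|\le C_\alpha\text{ for all }\alpha\big\}.
\]
Such a set is closed. Its interior is empty, since a perturbation that is small in $C^l$ can have an arbitrarily large derivative of order $l+1$ at $p$. The complement of $\mathcal H_p$ is also closed with empty interior. So the lapse functions with a development near $p$ form a meagre set. It remains to let $p$ run through a countable dense subset of $\M$.
\end{proof}

\begin{re}
The parallel vector field enters the proofs of Theorems~\ref{thm1} and~\ref{thm4} only through Lemma~\ref{lem-flow}. As statements about normal flows with prescribed speed, both hold for any space-like hypersurface in a time-oriented Lorentzian manifold of the corresponding regularity.
\end{re}

\section{Long-time solutions for constant lapse}\label{sec-constant}

If $\lambda$ is constant, \eqref{accel} is the geodesic equation. So all smooth initial data have a unique germ of a smooth development, given by $F(t,x)=\exp_x(t\lambda\nu)$. After rescaling $t$ we may assume that $\lambda=1$.

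\begin{Proposition}
Let $(\g,U)$ be smooth initial data with $\g$ complete. A development with lapse $1$ exists on all of $\rr\times\M$ if and only if $U$ has constant length. In this case it is unique and given by $\g_t=\Theta_t^*\g$, where $\Theta_t$ is the flow of $U/u$. It is globally hyperbolic, and all level sets of $t$ are Cauchy hypersurfaces.
\end{Proposition}

\begin{proof}
Consider a development on $\rr\times\M$ and write $V=u_t\del_t-U_t$. By \cite[Proposition~3.1]{BLL}, $\dot u_t=0$ and $\dot U_t=\W_tU_t$. Put $N=U_t/u=\del_t-V/u$. Then $\mathcal RN=0$, because $\bR(V,\cdot)=0$. By \eqref{riccati}, the function $w=\g_t(\W_tN,N)$ satisfies
\[
\dot w=\g_t(\W_tN,\W_tN)\ge w^2 .
\]
A solution of this inequality that is non-zero somewhere blows up in finite positive or negative time. Hence $w=0$, and then $\W_tN=0$. It follows from \eqref{constraint} that $du=-\g(\W U,\cdot)=0$. It also follows that $U_t=U$. Since $V=u\del_t-U$ is Killing, $\g_t=\Theta_t^*\g$.

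Conversely, let $u$ be constant. The unit field $U/u$ is complete, and $F(t,x)=(t/u,\Theta_t(x))$ is a diffeomorphism of $\rr\times\M$ onto $\hM$. It maps level sets of $t$ to level sets of $v$ and has $\del_tF=\nu$, so it is a normal flow. These level sets are space-like, so every causal curve in $\hM$ can be written as $v\mapsto(v,\gamma(v))$. Causality means that $\g(\gamma',\gamma')\le2\g(U,\gamma')$, whence $|\gamma'|_\g\le2u$. As $\g$ is complete, an inextendible causal curve is defined for all $v\in\rr$. It therefore meets each level set exactly once.
\end{proof}

\end{document}
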